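\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\bh{\mathbf{h}}
\def\bk{\mathbf{k}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\eps{\varepsilon}
\def\SE{\mathrm{SE}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On the enumeration of upward planar maps and orthogonal shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

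\begin{abstract}
We count the combinatorial types of upward planar drawings of connected digraphs, with any number of sources and sinks, and those of connected orthogonal drawings. Both families are encoded by quadrant walks that are irreducible for a substitution operation. This gives an equation for their generating functions, from which the coefficients can be computed in polynomial time. We prove that the number of upward planar maps with $n$ edges is asymptotic to $c\,\mu^n n^{-1-\pi/\theta}$, where $\theta$ is the root of an explicit equation and $\mu\approx15.61$ is a rational function of $\cos\theta$. The exponent is irrational, so the generating function is not D-finite. An estimate of the same form is obtained for orthogonal shapes.
\end{abstract}

\maketitle

\section{Introduction}

Upward planar drawings (edges are non-crossing curves along which the ordinate increases) and orthogonal drawings (edges are made of non-crossing horizontal and vertical segments) are two of the main conventions in graph drawing~\cite{DETT}. Algorithms for them usually work with the combinatorial type of the drawing, which is called an upward embedding~\cite{BDLM} in the first case and an orthogonal representation~\cite{Tam} in the second. Upward embeddings also arise in category theory, where they are the connected string diagrams of free monoidal categories~\cite{JS,DV}. We determine here how many such types there are with $n$ edges.

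The answer is known when the faces are as simple as possible. Upward embeddings with one source and one sink are plane bipolar orientations, which are counted by the Baxter numbers~\cite{Bax}. Kenyon, Miller, Sheffield and Wilson~\cite{KMSW} encoded them by quadrant walks, now called \emph{tandem walks}~\cite{BFR}. Orthogonal drawings whose faces are rectangles were counted in~\cite{ITF}, and Fusy, Narmanli and Schaeffer~\cite{FNS} obtained their asymptotic number by means of weighted tandem walks. String diagrams have been studied combinatorially under the name of prographs~\cite{BG,Cor}, with the convention that every node has an input and an output. To our knowledge, neither a counting formula nor the growth rate was known once arbitrary sources and sinks, or non-convex faces, are allowed. The difficulty is that when a sweep meets a new source, it cannot tell whether this source will ever be connected to the rest of the drawing. The closest earlier work on the general case is that of Delpeuch and Vicary~\cite{DV}, who showed that connected string diagrams have a normal form, and used it to solve the word problem.

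\medskip

\noindent{\bf Overview of the results.} In Section~\ref{sec:bij} we associate a possibly disconnected upward drawing to every tandem excursion whose steps alternate in a prescribed way. Each connected type is obtained exactly once, and the disconnected drawings that occur have at most one outermost component inside each inner face (Theorem~\ref{thm:bij}). Orthogonal shapes are covered by decorating the steps. In Section~\ref{sec:exact} this gives the equation $U(t)=W(t,1-U(t))$, where $U$ counts drawings and $W$ counts weighted quadrant walks. In Section~\ref{sec:asympt} we derive from this equation that the number $u_n$ of upward planar maps and the number $o_n$ of orthogonal shapes with $n$ edges satisfy
\[
u_n\sim c\,\mu^n n^{-\alpha},\qquad o_n\sim c'\,\nu^n n^{-\beta},
\]
with constants characterized by a Green function of a random walk. Finally, in Section~\ref{sec:explicit} we compute this Green function for upward planar maps. We obtain an explicit equation for $\mu\approx15.61$ and $\alpha\approx2.98$, and we prove that $\alpha$ is irrational, so that $\sum_n u_nt^n$ is not D-finite (Theorem~\ref{thm:upward}).

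\section{Upward planar maps and alternating excursions}\label{sec:bij}

We define the maps in Section~\ref{sec:maps} and the walks in Section~\ref{sec:walks}. The correspondence between them is proved in Section~\ref{sec:proof}, and is applied to orthogonal drawings in Section~\ref{sec:ortho}.

\subsection{Upward planar maps}\label{sec:maps}
A \emph{diagram} is a finite connected digraph with at least one edge (multiple edges are allowed), together with a left-to-right order on the ingoing edges and on the outgoing edges of each vertex. Diagrams are considered up to isomorphism. A vertex has \emph{type} $(i,j)$ if it has $i$ ingoing and $j$ outgoing edges. An \emph{upward planar map} is a diagram that has an upward planar drawing respecting the left-to-right orders.

Every diagram is a map on an oriented surface: clockwise around a vertex we place the outgoing edges from left to right, and then the ingoing edges from right to left. A corner is \emph{small} if it lies between two edges that are consecutive in a left-to-right order. A source or a sink has one further corner, called \emph{large}. The remaining corners are \emph{flat}. The \emph{balance} of a face is its number of small corners minus its number of large corners. Upward planar maps satisfy the following condition~\cite{BDLM}:
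\begin{itemize}
\item[(A):] the surface is the sphere, one face (the outer face) has balance $-2$, and all other faces have balance $2$.
\end{itemize}
This expresses that the contour of a face makes one full turn, where small and large corners count as half-turns in opposite directions.

\subsection{Alternating excursions}\label{sec:walks}
Let $\SE=(1,-1)$. An \emph{excursion} of size $n\geq1$ is a walk in $\N^2$ from the origin to the origin, of the form
\[
\omega=(s_0,\SE,s_1,\SE,\ldots,\SE,s_n),\qquad s_k=(-i_k,j_k),\quad i_k,j_k\geq0.
\]
These are tandem walks in which the two kinds of steps alternate. The $s_k$ are called \emph{NW-steps}. Such a step is \emph{null} if $i_k=j_k=0$, and \emph{mixed} if $i_k,j_k\geq1$.

The abscissas along $\omega$ encode a noncrossing partition $\cH$ of $[1..n]$: the $k$th SE step pushes $k$ on a stack, and $s_k$ pops $i_k$ elements, which form a block if $i_k>0$. Thus $i_k$ is the size of the block with maximum $k$, or $0$ if there is none. Symmetrically, the ordinates encode a noncrossing partition $\cT$, in which $j_k$ is the size of the block with minimum $k+1$. This is the classical \L ukasiewicz encoding, so every pair $(\cH,\cT)$ comes from exactly one excursion.

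Let $D(\omega)$ be the digraph with edge-set $[1..n]$ and with one vertex for each non-null step $s_k$. The ingoing edges of this vertex form the block of $\cH$ with maximum $k$, its outgoing edges form the block of $\cT$ with minimum $k+1$, and both blocks are ordered increasingly. We call $\omega$ \emph{connected} if $D(\omega)$ is connected.

\begin{claim}\label{claim:sweep}
The digraph $D(\omega)$ has an upward planar drawing respecting the left-to-right orders.
\end{claim}
\begin{proof}
We place the vertex of $s_k$ at height $k$, and on each horizontal line we order the edges by their labels. The ingoing edges of $s_k$ are the $i_k$ largest labels $\leq k$ present just below height $k$. Its outgoing edges are the $j_k$ smallest labels $>k$ present just above. Hence, at height $k$, a run of consecutive edges is replaced by another run at the same place, which creates no crossing.
\end{proof}

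If we replace a null step of an excursion $\omega$ by all the steps of an excursion $\omega'$, we obtain an excursion whose digraph is the disjoint union of $D(\omega)$ and $D(\omega')$. We call this operation a \emph{substitution}.

\begin{theorem}\label{thm:bij}
\emph{(i)} The mapping $D$ is a bijection between connected excursions of size $n$ and upward planar maps with $n$ edges. Non-null steps $(-i,j)$ correspond to vertices of type $(i,j)$, and there are as many null steps as inner faces.

\emph{(ii)} Every excursion is obtained in a unique way from a connected excursion by substituting excursions for some of its null steps.
\end{theorem}

\begin{remark}
With one source and one sink, (i) is a variant of the bijection of~\cite{KMSW} applied to the dual orientation. In general, the drawing of Claim~\ref{claim:sweep} is a normal form of the kind introduced in~\cite{DV}, so the bijectivity in (i) is close to the existence and uniqueness of normal forms proved there. We give a direct proof, since the same argument yields (ii), on which the enumeration rests. \hfill$\triangle$
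\end{remark}

\subsection{Proof of the correspondence}\label{sec:proof}
A connected excursion with $n_0$ non-null steps has $n+1-n_0$ null steps, which is the number of inner faces by Euler's relation. The uniqueness in (ii) is also clear, since the connected excursion has to encode the component of the edge $1$. It remains to prove the bijectivity in (i) and the existence in (ii).

\smallskip\noindent\emph{Removing the mixed steps.}
To \emph{unfold} an excursion, we replace each mixed step $(-i,j)$ by the three steps $(0,j+1),\SE,(-i-1,0)$. In the digraph, a vertex is then replaced by a sink, which keeps the ingoing edges, and a source, which keeps the outgoing edges. They are joined by an auxiliary edge, which is rightmost at the sink and leftmost at the source. This preserves the connected components and the genus. It replaces each flat corner by a small and a large corner in the same face, so it also preserves (A).

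Conversely, suppose that an unfolded diagram is encoded by an excursion without mixed steps. An auxiliary edge is the maximum of its block in $\cH$ and the minimum of its block in $\cT$. It thus appears in a factor $(0,j+1),\SE,(-i-1,0)$, which can be folded back. These factors are disjoint, and in a decomposition as in (ii) each of them lies within one of the excursions involved. It is therefore enough to treat excursions without mixed steps, and diagrams in which all vertices are sources or sinks.

\smallskip\noindent\emph{Chords and pieces.}
We traverse the contour of each face with the face on our right. A side of an edge is called \emph{opening} if the corner that follows it is small, and \emph{closing} if this corner is large. In a face of balance $\pm2$ we define the \emph{canonical pairing} of the sides as for parentheses. We repeatedly pair and erase an opening side immediately followed by a closing side, and at the end we pair the two sides that remain.

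For $\omega$ without mixed steps, we consider the \emph{standard drawing} of $D(\omega)$ on the sphere. The edges cross the horizontal axis upward at the points $1,\ldots,n$. The blocks of $\cH$ are drawn as stars above the axis, and those of $\cT$ as stars below it. The edges cut the axis into \emph{chords}. For $1\leq k<n$, the chord $c_k$ goes from the right side of $k$ to the left side of $k+1$, and the chord $c_0$ goes from $n$ to $1$ through $\infty$. The two ends of $c_0$ are closing sides. If $s_k$ is null, the two ends of $c_k$ are opening sides, and $c_k$ is called \emph{null}. Every other chord has one end of each kind, and is called \emph{ordinary}.

The chords cut the faces into discs, which we call \emph{pieces}. We assign to each chord the two corners that follow its ends, one in each adjacent piece. Every corner is then assigned to exactly one chord. A bounded piece has a single small corner, at the star that covers it. Hence:
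\begin{itemize}
\item[(P):] the two pieces along $c_0$ have no small corner, and every other piece has exactly one.
\end{itemize}
For a face $\Phi$, let $G_\Phi$ be the connected graph whose nodes are the pieces of $\Phi$ and whose edges are its chords. Counting the small corners of $\Phi$ by pieces and by chords gives
\[
\#\text{pieces}-\#\text{chords}=\#\text{null chords}+\mathbf 1_{\Phi\text{ contains }c_0}.
\]
The left-hand side is the Euler characteristic of $\Phi$, which is at most $1$. So there are two possibilities. Either $\Phi$ is a disc with exactly one non-ordinary chord, or $\Phi$ is an annulus with only ordinary chords. We direct each ordinary chord, as an edge of $G_\Phi$, away from the piece that contains its small corner.

\smallskip\noindent\emph{Injectivity.}
Suppose that $\omega$ is connected, so that each $G_\Phi$ is a tree. By (P), the two pieces along the non-ordinary chord have outdegree $0$, and the other pieces have outdegree $1$. So all ordinary chords are directed toward the non-ordinary one. The part of the contour cut off by an ordinary chord thus runs from its opening end to its closing end, and carries only ends of ordinary chords. It follows that the chords form the canonical pairing, $c_0$ being the last pair in the face of balance $-2$. Following the chords from $c_0$, we recover the labels of the edges, and hence $\omega$.

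\smallskip\noindent\emph{Surjectivity.}
Consider a diagram satisfying (A). In each face we draw disjoint chords between the midpoints of canonically paired sides, and we let $c_0$ be the last chord of the outer face. Then (P) holds. Indeed, a piece that is not along the last chord of its face gets a small corner from the chord that cuts it off, and a piece along the last chord gets one from this chord only in an inner face.

The chords form disjoint simple closed curves. Left and right sides alternate along each contour, and each chord encloses an even number of sides. So a chord joins a left side to a right side, and each curve is crossed by its edges in a constant direction.

At least two components of the complement of the curves are discs. Let $\Delta$ be such a disc. The graph whose nodes are the vertices and the pieces in $\Delta$, with one edge per corner, is a deformation retract of $\Delta$, hence a tree. Each vertex has one large corner, so the number of small corners in $\Delta$ is the number of pieces minus $1$. By (P), $\Delta$ is adjacent to $c_0$. Thus the components on both sides of $c_0$ are discs, and there is only one curve.

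In each of the two trees, we direct large corners from the vertex to the piece, and small corners from the piece to the vertex. All nodes have outdegree $1$, except for the piece along $c_0$. Hence every large corner faces $c_0$. We therefore have a standard drawing, with the curve as its axis. Its excursion has no mixed step, because $c_0$ is the only chord with two closing ends. This proves (i).

\smallskip\noindent\emph{Decomposition.}
Now let $\omega$ be any excursion without mixed steps. The face containing $c_0$ is a disc, so it is bounded by a single component $C$. This component contains the edges $1$ and $n$, and all other components lie in inner faces of $C$.

Consider an inner face of $C$ that contains other components, and let $\Phi$ be the face of $D(\omega)$ that runs along its contour. Then $\Phi$ is an annulus. The graph $G_\Phi$ has one cycle, and this cycle is directed since all outdegrees are $1$. A chord off the cycle has both ends on the same contour of $\Phi$, and contributes $0$ to its balance. A chord on the cycle joins the two contours. These contours go around $\Phi$ in opposite directions, so the chords of the directed cycle all have their opening end on the same contour. By (A), the contour that belongs to $C$ has balance $2$. Hence the cycle consists of exactly two chords, whose opening ends are on $C$.

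The edges inside this face of $C$ thus form an interval $[e+1..e'-1]$, with $e,e'\in C$ and $i_e=j_{e'-1}=0$. This interval is a union of blocks of both $\cH$ and $\cT$. So $(s_e,\SE,\ldots,\SE,s_{e'-1})$ is an excursion, and deleting the interval amounts to replacing this factor by a null step. Doing so in every such face leaves the connected excursion of $C$. This proves (ii). \qed

\subsection{Application to orthogonal shapes}\label{sec:ortho}
An \emph{orthogonal shape} is a connected graph with at least one edge, in which each edge is directed and labeled ``rightward'' or ``upward'', and which has a planar drawing by segments with these directions. Shapes are considered up to isomorphism. They are the orthogonal representations of~\cite{Tam}, with bends regarded as vertices and with a fixed direction for north.

As is done for transversal structures in~\cite{FNS}, we record the extra structure by attaching a walk with small steps to each NW-step. A \emph{decoration} of type $(i,j)$ is a walk from $(0,0)$ to $(-i,j)$ with steps in $\{(0,0),(-1,0),(0,1),(-1,1)\}$.

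\begin{proposition}\label{prop:ortho}
Orthogonal shapes with at least one vertical edge are in bijection with upward planar maps in which each vertex carries a decoration of its own type. Vertical edges correspond to edges of the map, and a decoration with $m$ steps corresponds to a maximal horizontal path with $m-1$ edges.
\end{proposition}
\begin{proof}
In a drawing of the shape, we shrink each maximal horizontal path (possibly a single vertex) to a point, bending the incident edges within a thin rectangle around it. This gives an upward planar map. Each vertex of the path, from left to right, gives one step of the decoration. The first coordinate of the step tells whether an edge arrives from below, and the second one whether an edge leaves upward. These data determine the shape.

Conversely, we draw a decorated map from bottom to top as in Claim~\ref{claim:sweep}, keeping the edges vertical. At each height, the ingoing edges of the current vertex are consecutive, and they fix the abscissas of some vertices of the horizontal path. The other abscissas can be chosen in the required order, strictly between the two neighbouring edges.
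\end{proof}

\section{Exact counting results}\label{sec:exact}

We treat both families at once, with a weight $t$ per edge of the upward planar map and a weight $v_{ij}$ per vertex of type $(i,j)$. The series $V(X,Y)=\sum_{i,j\geq0}v_{ij}X^iY^j$ is
\[
V=\frac1{(1-X)(1-Y)}\quad\text{(upward model)},\qquad
V=\frac{(1+X)(1+Y)}{1-t(1+X)(1+Y)}\quad\text{(orthogonal model)}.
\]
Thus $v_{ij}=1$ in the upward model, and $v_{ij}=\sum_{m\geq1}\binom mi\binom mj t^{m-1}$ in the orthogonal model. Let $U(t,g)$ be the series of weighted upward planar maps, with $g$ marking inner faces, and let $U(t)=U(t,1)$. Then $U(t)=\sum_nu_nt^n$ in the upward model. By Proposition~\ref{prop:ortho}, $U(t)=\sum_n(o_n-1)t^n$ in the orthogonal model.

Let $W(t,f)$ be the series of all excursions, with weight $t$ per SE step, $f$ per null step, and $v_{ij}$ per non-null step $(-i,j)$. The series of NW-steps is
\[
w(X,Y)=V(X,Y)-\eps,\qquad\text{where }\eps=v_{00}-f.
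\]
Let $F(x,y)$ count the prefixes of excursions that are empty or end with a SE step, and let $P(x,y)$ count those that end with a NW-step (including a single null step). Here $x,y$ mark the coordinates of the endpoint. Removing the last step gives
\begin{equation}\label{eq:FP}
P=[x^{\geq0}]\,w(1/x,y)F,\qquad F=1+\frac{tx}y\big(P-P(x,0)\big),\qquad P(0,0)=f+W.
\end{equation}

\begin{theorem}\label{thm:exact}
In both models,
\begin{equation}\label{eq:main}
W(t,f)=U\big(t,f+W(t,f)\big).
\end{equation}
The series $U(t)$ is the unique power series such that $U(t)=W(t,1-U(t))$. The numbers $u_n$ and $o_n$ can be computed in time polynomial in $n$.
\end{theorem}
\begin{proof}
Equation~\eqref{eq:main} translates Theorem~\ref{thm:bij}, each null step being either kept or substituted. As $W$ is a multiple of $t$, there is a unique series $f(t)$ with $f+W(t,f)=1$. For this series, \eqref{eq:main} reads $1-f=U(t)$. Finally, an excursion of size at most $n$ stays in $[0..n]^2$. So \eqref{eq:FP} gives $W$ up to order $t^n$ in polynomial time, and $n$ iterations of $U\mapsto W(t,1-U)$ give $U$ to this order.
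\end{proof}

In the upward model, $W(t,1)$ is the series of squared Catalan numbers, and
\begin{multline*}
W=t+(4-\eps)t^2+(25-12\eps+\eps^2)t^3+(196-139\eps+25\eps^2-\eps^3)t^4\\
+(1764-1658\eps+470\eps^2-44\eps^3+\eps^4)t^5+\cdots.
\end{multline*}
The sequences $(u_n)$ and $(o_n)$ begin respectively with
\[
1,4,24,180,1554,14775,150664,\ldots\qquad\text{and}\qquad 2,6,22,92,420,2044,\ldots
\]

\section{Asymptotic counting results}\label{sec:asympt}

Equations in which a weight of a walk model depends on the unknown series also occur for two stacks in parallel~\cite{AB}. Here the substitution $f=1-U(t)$ has negative coefficients, and the critical exponent of $W$ depends on $f$. The usual composition schemes therefore do not apply. We first locate the critical point, then continue $W$ analytically beyond its domain of convergence, and finally solve for $U$ there.

\subsection{The critical walks}
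We group each NW-step with the following SE step (see~\cite{FNS} for a similar grouping), and we tilt the weights so that the drift vanishes. This gives a family of walks indexed by a parameter $z$, which is described in the following table.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|cccc}
\text{model}&\text{range of }z&t_z&\eps_z&\cos\theta_z\\\hline
\text{upward}&\big(\frac{3-\sqrt5}2,\frac12\big]&z(1-z)^3&\dfrac{1-2z}{(1-z)^3}&1-\dfrac1{2z}\\
\text{orthogonal}&[0.85,\,1]&\dfrac z{(1+z)^3}&(1-z)(1+z)^3&1-\dfrac1{2z^2}
\end{array}
\]
On these ranges, $t_z$ is strictly decreasing and $f_z:=v_{00}(t_z)-\eps_z$ is positive. We take $\theta_z\in(0,\pi)$ and set $p=\pi/\theta_z$, so that $p>1$.

Let $(I,J)$ have probability generating function $t_zz^{-2}w(zX,zY)$, where $w$ is taken at $(t_z,f_z)$. Differentiating $V$ shows that this is a probability distribution with exponential moments, that $\E I=\E J=1$, and that $I$ and $J$ have correlation $\cos\theta_z$. We consider the centered random walk with increments $(1-I,J-1)$, started at $(-1,0)$. Let $\cE_n$ be the event that it is in $\N^2$ at times $1,\ldots,n$ and at $(0,-1)$ at time $n+1$. This says exactly that the steps $(-I,J)$ are the NW-steps of an excursion of size $n$. In such an excursion $\sum i_k=\sum j_k=n$, so that
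\begin{equation}\label{eq:green}
t_zz^{-2}\,W(t_z,f_z)=\sum_{n\geq1}\P(\cE_n).
\end{equation}
We define $g(z)=f_z+W(t_z,f_z)$.

\begin{lemma}\label{lem:exists}
In each model, the equation $g(z)=1$ has a solution in the interior of the range of~$z$.
\end{lemma}
\begin{proof}
Almost surely, the walk is outside $\N^2$ at some time $\geq1$. By~\eqref{eq:green}, $t_zz^{-2}g(z)$ is the probability that the first such position is $(0,-1)$. This probability and its complement are both sums of nonnegative continuous functions of $z$, so $g$ is continuous. At the right end of the range we have $f_z\geq1$, hence $g>1$.

Put $V_0=\sum_{j\geq1}v_{0j}z^j$ and $r_k=\sum_{i>k,\,j\geq1}v_{ij}z^{i+j}$. The first step enters $\N^2$ with probability $t_zz^{-2}V_0$. From the point $(k-1,0)$, the walk leaves $\N^2$ when $J=0$ or $I>k$, and it goes to $(0,-1)$ only when $(I,J)=(k,0)$. Conditioning on the time and the starting point of the exit step gives
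\[
W(t_z,f_z)\leq V_0\,\max_{k\geq1}\frac{v_{k0}z^k}{f_z+V_0+r_k}.
\]
In the upward model this is at most $z\leq1/2$. Since $f_z\to0$ at the left end of the range, $g<1$ near that end. In the orthogonal model, at $z=0.85$, we have $0.2<f_z<0.21$, $1.3<V_0<1.31$, $v_{10}z<1.14$, $r_1>0.5$, and $v_{k0}z^k<0.15$ for $k\geq2$. Hence $g(0.85)<0.96$.
\end{proof}

Let $M$ be the transition matrix of the walk restricted to $\N^2$. Let $a$ be the row vector of transition probabilities from $(-1,0)$ into $\N^2$, and $b$ the column vector of those from $\N^2$ to $(0,-1)$. Thus $\P(\cE_n)=aM^{n-1}b$.

We use the results of Denisov and Wachtel~\cite[Theorems 1, 5 and 6]{DW} for the open cone $(-1,\infty)^2$. They apply because the walk is centered, strongly aperiodic, and has all moments. For fixed $\bu,\bv\in\N^2$ they give
\[
\|M^n(\bu,\cdot)\|_1=O(n^{-p/2}),\qquad \|M^n(\bu,\cdot)\|_\infty=O(n^{-1-p/2}),\qquad n^{1+p}M^n(\bu,\bv)\to\mathfrak h(\bu)\mathfrak h'(\bv),
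\]
where $M\mathfrak h=\mathfrak h$ and $\mathfrak h'M=\mathfrak h'$. The same bounds hold for the columns of $M^n$, by time reversal. The functions $\mathfrak h,\mathfrak h'$ are positive, since the increments $\pm(1,1)$ are allowed.

\begin{claim}\label{claim:DW}
We have $\|aM^n\|_\infty=O(n^{-1-p/2})$, and both $\|aM^n\|_2$ and $\|M^nb\|_2$ are $O(n^{-(p+1)/2})$. Moreover $\P(\cE_n)\sim c_0n^{-1-p}$ for some $c_0>0$.
\end{claim}
\begin{proof}
Since $v_{0j}\leq v_{1j}$, we have $a\leq z^{-1}M(0,\cdot)$, and similarly $b\leq z^{-1}M(\cdot,0)$. The bounds follow, using $\|\cdot\|_2^2\leq\|\cdot\|_1\|\cdot\|_\infty$. Next, the terms $n^{1+p}M(0,\bu)M^n(\bu,\bv)M(\bv,0)$ converge for all $\bu,\bv$. Their sum converges to $\mathfrak h(0)\mathfrak h'(0)$, which is the sum of their limits by harmonicity. By Scheff\'e's lemma the convergence holds in $\ell^1$. By domination, $n^{1+p}aM^nb\to(a\mathfrak h)(\mathfrak h'b)>0$.
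\end{proof}

\subsection{Analytic continuation of the series of walks}
We fix $z$, and for $\bx=(x_1,x_2)$ we write
\[
t=t_z(1-x_1),\qquad f=f_z(1-x_2),\qquad \cW(\bx)=tz^{-2}W(t,f).
\]
The weight of a grouped step is a sum of monomials $t^Nf^R$ with nonnegative coefficients. We let each step of the random walk carry such a monomial, chosen in proportion to its value at $(t_z,f_z)$. So $N\geq1$ has exponential moments, and $R$ is the indicator of a null step. If $N_n$ and $R_n$ are the sums of these marks over the first $n+1$ steps, then
\begin{equation}\label{eq:marks}
\cW(\bx)=\sum_{n\geq1}\E\big[(1-x_1)^{N_n}(1-x_2)^{R_n};\,\cE_n\big].
\end{equation}
Let $\ell(\bx)=x_1\E N+x_2\E R$. By Cram\'er's bound, for every $\delta>0$ the probability that $(N_n,R_n)/n$ is at distance more than $\delta$ from $(\E N,\E R)$ is exponentially small, and so is the contribution of this event to any moment of $(N_n,R_n)$. On the other hand, $\P(\cE_n)\sim c_0n^{-1-p}$. This has three consequences.
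\begin{itemize}
\item[(C1):] The first derivatives of~\eqref{eq:marks} are finite at $\bx=0$, since $p>1$.
\item[(C2):] If $\bh$ is real and $\ell(\bh)<0$, then~\eqref{eq:marks} diverges at real points $\lambda\bh+o(\lambda)$ for small $\lambda>0$.
\item[(C3):] Let $\bk=(k_1,k_2)$ have sum $|\bk|=K>p$, and let $\bh$ have positive coordinates. Then, by a Riemann sum, as $\lambda\to0^+$,
\end{itemize}
\begin{equation}\label{eq:limit}
\lambda^{K-p}\,\partial^{\bk}\cW(\lambda\bh)\longrightarrow(-1)^Kc_0\,\Gamma(K-p)\,(\E N)^{k_1}(\E R)^{k_2}\,\ell(\bh)^{p-K}.
\end{equation}

We now extend~\eqref{eq:limit} to complex directions. We fix an integer $d>(p+1)/2$, and set $K=2d$. We also fix a non-integer $q\in(1,p)$, so close to $p$ that $\min(q+1,2q-1)>p$.

\begin{lemma}\label{lem:sector}
There is $\eta>0$ such that, with $\Omega=\{\bh\in\mathbb C^2:\ \ell(\bh)\neq0,\ |\arg\ell(\bh)|<\frac\pi2+\eta\}$, the following holds uniformly for $\bh$ in any compact subset of $\Omega$. For small $\lambda>0$, the function $\cW$ has an analytic continuation to $\lambda\bh$, which is the sum of~\eqref{eq:marks} when $\bh$ is real. As $\lambda\to0$, the limit~\eqref{eq:limit} holds for $|\bk|=K$, and
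\begin{equation}\label{eq:lower}
\partial^{\bk}\cW(\lambda\bh)=O\big(\lambda^{\min(0,\,q-|\bk|)}\big)\qquad\text{for }|\bk|\leq K.
\end{equation}
Moreover, $\cW$ and its gradient at $\lambda\bh$ tend to their values at $0$.
\end{lemma}
\begin{proof}
Multiplying the probability of each step by $(1-x_1)^N(1-x_2)^R$ defines vectors $a_\bx,b_\bx$ and an operator $M_\bx$ on $\ell^2(\N^2)$. They are analytic in $\bx$ on a fixed ball around $0$. The operator $M_\bx$ is the restriction to $\N^2$ of a convolution on $\Z^2$, whose Fourier transform we denote by $m_\bx(\by)$, for $\by\in[-\pi,\pi]^2$.

\smallskip\noindent\emph{The resolvent.}
As the walk is centered and strongly aperiodic, both $\Re(1-m_0(\by))$ and $|1-m_0(\by)|$ are of order $|\by|^2$. So there are $\eta\in(0,\pi/2)$ and $c_1>0$ such that $\Re\big(e^{\pm i\eta}(1-m_0(\by))\big)\geq c_1|\by|^2$. Also,
\[
1-m_\bx(\by)=1-m_0(\by)+\ell(\bx)+O(|\bx||\by|+|\bx|^2).
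\]
For $\bh$ in a compact subset of $\Omega$, one of the two signs gives $\Re(e^{\pm i\eta}\ell(\bh))\geq c_2$, for some constant $c_2>0$. With this sign and $\bx=\lambda\bh$, we get $\Re\big(e^{\pm i\eta}(1-m_\bx(\by))\big)\geq c_2\lambda/2$ for all $\by$, once $\lambda$ is small. By Parseval's identity, the operator $e^{\pm i\eta}(1-M_\bx)$ has real part at least $c_2\lambda/2$. Hence $1-M_\bx$ is invertible, and
\begin{equation}\label{eq:resolvent}
\|(1-M_\bx)^{-1}\|=O(1/\lambda).
\end{equation}
We define the continuation by $\cW(\bx)=a_\bx(1-M_\bx)^{-1}b_\bx$. For real $\bh$ we have $\|M_\bx\|\leq m_\bx(0)<1$, and expanding the inverse gives back~\eqref{eq:marks}.

\smallskip\noindent\emph{Derivatives of order $K$.}
Let $G=(1-M_\bx)^{-1}b_\bx$ and $H=a_\bx(1-M_\bx)^{-1}$, and let $\bx_0=(\lambda,\lambda)$. Consider a derivative of order $j<d$ of $M_\bx^nb_\bx$ at $\bx_0$, and a constant $C>\E N$. The paths with $N_n\leq Cn$ contribute entrywise $O(n^j(1-\lambda)^n)\,M^nb$, because $N_n\geq n$. The other paths contribute a vector with exponentially small $\ell^1$-norm, because a sequence of steps ending at $(0,-1)$ determines its starting point. By Claim~\ref{claim:DW}, the derivatives of $G$ of order less than $d$ at $\bx_0$ thus have $\ell^2$-norm
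\[
O\Big(\sum_{n\geq1}n^{d-1-(p+1)/2}(1-\lambda)^n\Big)=O\big(\lambda^{(p+1)/2-d}\big).
\]
The same holds for $H$. Let $\widetilde G,\widetilde H$ be the Taylor polynomials of degree $d-1$ of $G,H$ at $\bx_0$, and let
\[
r=b_\bx-(1-M_\bx)\widetilde G,\qquad r'=a_\bx-\widetilde H(1-M_\bx).
\]
The four vectors $\widetilde G,\widetilde H,r,r'$ are analytic and of norm $O(\lambda^{(p+1)/2-d})$ on a fixed ball. In addition, $r$ and $r'$ vanish to order $d$ at $\bx_0$. By the Schwarz lemma, their norms are $O(\lambda^{(p+1)/2})$ when $|\bx|=O(\lambda)$. We now use the identity
\[
\cW=\big(a_\bx\widetilde G+\widetilde Hr\big)+r'(1-M_\bx)^{-1}r.
\]
The first term is $O(\lambda^{p+1-K})$ on a fixed ball, and so are its derivatives. By~\eqref{eq:resolvent}, the second term is $O(\lambda^p)$ at $\lambda\bh$, locally uniformly in $\bh\in\Omega$. By Cauchy's estimates, its derivatives of order $K$ are $O(\lambda^{p-K})$. So the left-hand side of~\eqref{eq:limit} is locally bounded on the connected set $\Omega$. It converges for $\bh\in(0,\infty)^2$ by (C3), hence locally uniformly on $\Omega$ by Vitali's theorem.

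\smallskip\noindent\emph{Lower derivatives.}
Integrating along rays, starting from a fixed small value of $\lambda$, gives~\eqref{eq:lower}. We then integrate~\eqref{eq:lower} along a path of length $O(\lambda)$ in $\lambda\Omega$. This shows that $\cW$ and its gradient differ by $o(1)$ at $\lambda\bh$ and at $\bx_0$. At $\bx_0$ they tend to their values at $0$, by (C1).
\end{proof}

\subsection{From walks to maps}

\begin{theorem}\label{thm:asympt}
In each model, the equation $g(z)=1$ has exactly one solution $z$ in the given range. For this $z$, there is a constant $c>0$ such that
\[
[t^n]U(t)\sim c\ t_z^{-n}\,n^{-1-\pi/\theta_z}.
\]
\end{theorem}
\begin{proof}
Let $z$ be any solution, as provided by Lemma~\ref{lem:exists}. We prove the estimate for this $z$. Uniqueness then follows, since $z\mapsto t_z$ is injective.

Both sides of~\eqref{eq:main} have nonnegative coefficients, so we may evaluate and differentiate it at $(t_z,f_z)$. We denote by $W_t,W_f$ the partial derivatives of $W$ at this point, which are finite by (C1), and by $U_t,U_g$ those of $U$ at $(t_z,1)$. We get
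\[
U(t_z)=1-f_z,\qquad U_g=\frac{W_f}{1+W_f}<1,\qquad U_t=\frac{W_t}{1+W_f}.
\]
Let $\kappa=t_zU_t/f_z$ and $\ell_0=\ell(1,-\kappa)$.

\smallskip\noindent\emph{The number $\ell_0$ is positive.}
A map has at most as many inner faces as edges. Hence $U(t,g)$ converges at $t=t_z(1-\lambda)$, $g=1/(1-\lambda)$, and there
\[
f:=g-U(t,g)=f_z+\lambda(1+t_zU_t-U_g)+o(\lambda).
\]
The series $W(t,f)$ is the increasing limit of the iterates of $W\mapsto U(t,f+W)$ started from $0$. These iterates are bounded by $U(t,g)$, so $W(t,f)$ converges. By (C2), we have $\ell\big(1,-\kappa-(1-U_g)/f_z\big)\geq0$. Since $U_g<1$ and $\E R>0$, this gives $\ell_0>0$.

\smallskip\noindent\emph{Continuation of $U$ near $t_z$.}
Let $\Psi(\bx)=z^2\cW(\bx)+t(f-1)$, which is the continuation of $t\,(W+f-1)$. It vanishes at $0$, and its linear part there is $-B(\kappa x_1+x_2)$, with $B=t_zf_z(1+W_f)>0$. Consider the region
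\[
|\arg x_1|\leq\frac{\pi+\eta}2,\qquad|x_2+\kappa x_1|\leq\delta|x_1|.
\]
As $\ell_0>0$, for small $\delta$ the point $\bx/|x_1|$ stays in a compact subset of $\Omega$. By Lemma~\ref{lem:sector}, $\Psi=-B(\kappa x_1+x_2)+o(|x_1|)$ in this region. By Rouch\'e's theorem, for small $x_1$ the equation $\Psi=0$ has a unique solution $x_2=\chi(x_1)$ there. The function $\chi$ is analytic, and $\chi'(x_1)\to-\kappa$ as $x_1\to0$. For $x_1>0$ the value $\chi(x_1)$ is real, by uniqueness. The series $W(t,f)$ then converges to $1-f$, and~\eqref{eq:main} gives
\begin{equation}\label{eq:chi}
U\big(t_z(1-x_1)\big)=1-f_z+f_z\,\chi(x_1).
\end{equation}

\smallskip\noindent\emph{The singular behaviour.}
Let $\gamma(k)=\min(k,q)$. We show by induction that $\chi^{(k)}=O(|x_1|^{\gamma(k)-k})$ for $1\leq k\leq K$. For $k\geq2$, differentiating $\Psi(x_1,\chi(x_1))=0$ a total of $k$ times gives
\[
\partial_2\Psi\cdot\chi^{(k)}+D^k\Psi\big[(1,\chi'),\ldots,(1,\chi')\big]+\text{other terms}=0.
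\]
Each of the other terms is a derivative of $\Psi$ of some order $j\in[2..k-1]$, multiplied by $j$ derivatives of $(x_1,\chi)$ whose orders $k_1,\ldots,k_j\geq1$ add up to $k$. By~\eqref{eq:lower} and the induction hypothesis, such a term is $O(|x_1|^{\sigma-k})$, where
\[
\sigma=\gamma(j)+\sum_{i=1}^j(\gamma(k_i)-1)\ \geq\ \gamma(j)+\min(k-j,q-1)\ \geq\ \min(k,q+1,2q-1).
\]
Since $\sigma\geq\gamma(k)$ and $\partial_2\Psi\to-B$, the induction goes through. For $k=K$ we even have $\sigma>p$, so the other terms are negligible. As $K$ is even, \eqref{eq:limit} then gives
\[
\chi^{(K)}(x_1)\sim B^{-1}z^2c_0\,\Gamma(K-p)\,\ell_0^{\,p}\ x_1^{p-K}\qquad\text{for }x_1\to0,\quad|\arg x_1|\leq\tfrac{\pi+\eta}2.
\]

\smallskip\noindent\emph{Transfer.}
Every upward planar map is obtained in a unique way by subdividing the edges of one that has no vertex of type $(1,1)$. Likewise, every shape is obtained in a unique way by subdividing the edges of one in which no vertex of degree $2$ has collinear edges. Hence $U(t)=\widehat U(t/(1-t))$, where $\widehat U$ has nonnegative coefficients and converges at $t_z/(1-t_z)$. So $U$ is analytic at every point $t\neq t_z$ with $|t|\leq t_z$. Together with~\eqref{eq:chi}, this shows that $U$ is analytic in a $\Delta$-domain at $t_z$, in which $U^{(K)}(t)$ is asymptotic to a positive constant times $(1-t/t_z)^{p-K}$. The transfer theorem~\cite[Corollary VI.1]{FS} gives the result.
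\end{proof}

\begin{corollary}[Orthogonal shapes]\label{cor:ortho}
Let $z\in(0.85,1)$ be the solution of $g(z)=1$ in the orthogonal model. Then, for some $c'>0$,
\[
o_n\sim c'\,\nu^nn^{-\beta},\qquad\text{where}\quad\nu=\frac{(1+z)^3}z,\quad\beta=1+\frac\pi{\arccos\big(1-\frac1{2z^2}\big)}.
\]
\end{corollary}

\begin{remark}
The range of $z$ gives $7.4<\nu<8$. We also have $\sum_no_n\nu^{-n}=(1-z)(1+z)^3$, since $U(t_z)=1-f_z$. Extrapolating the first coefficients in this relation suggests $\nu\approx7.7$ and $\beta\approx3.8$. \hfill$\triangle$
\end{remark}

\section{Explicit constants for upward planar maps}\label{sec:explicit}

In this section we work in the upward model, and we drop the index $z$ from $t_z,\eps_z,\theta_z$. The interior of the range of $z$ corresponds to $\theta\in(\pi/2,3\pi/5)$, through $z=1/(4\sin^2\frac\theta2)$. With $p=\pi/\theta$ as before, we define
\[
\varphi(u)=\frac d{du}\log\frac{\cosh u-\cos\theta}{\cosh u+1},\qquad
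\psi(u)=\frac d{du}\log\frac{\cosh pu-\cos p\pi}{\cosh pu+1}.
\]

\subsection{The Green function}
We follow the boundary value method for quadrant walks~\cite{FIM}, with a trigonometric parametrization of the kernel as is usual for zero drift~\cite{FR}.

\begin{proposition}\label{prop:integral}
For $\theta\in(\pi/2,3\pi/5)$ we have
$\displaystyle\ g(z)=\frac{\sin\theta}{\pi(1-z)^2}\int_0^\infty\varphi(u)\psi(u)\,du$.
\end{proposition}
\begin{proof}
For $k\geq1$, the coefficient of $x^ky^l$ in $F$ is $z^{k-l}\sum_{n\geq0}(aM^n)(k-1,l)$. By Claim~\ref{claim:DW}, the sum is bounded in $k,l$. So $F$ and $P$ converge for $|x|<1/z$ and $|y|<z$. Moreover, $tz^{-2}P(1/z,0)$ is the probability that the walk first leaves $\N^2$ at a point of $\N\times\{-1\}$. Similarly, $F(1,z)-1$ is a constant times the probability that it enters $\N^2$ and then leaves it at a negative abscissa. Hence the functions
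\[
A(x)=(x-1)P(x,0),\qquad B(y)=\frac{F(1,y)}{1-y}-\eps
\]
are analytic and bounded for $|x|<1/z$ and $|y|<z$ respectively. Note that $g(z)=A(1)-A(0)$.

The first equation in~\eqref{eq:FP} reads $P=\frac{xF-F(1,y)}{(x-1)(1-y)}-\eps F$. We combine it with the second one. On the curve
\begin{equation}\label{eq:curve}
\frac y{tx}=\frac x{(x-1)(1-y)}-\eps
\end{equation}
the series $F(x,y)$ cancels, and we are left with
\begin{equation}\label{eq:AB}
A(x)+B(y)=x\Big(\frac1{1-y}-\eps\Big).
\end{equation}

Let $\xi=\cos\theta$, so that $1/z=2(1-\xi)$ and $1-z=z(1-2\xi)$. Under the change of variables
\[
\frac1x=z+\frac{(1-z)(1+\xi)}{\xi+C_1},\qquad y=z+\frac{(1-z)(1+\xi)}{\xi-C_2},
\]
the curve~\eqref{eq:curve} becomes the conic $C_1^2+C_2^2-2\xi C_1C_2=1-\xi^2$. Taking $C_1=\cos s$ and $C_2=\cos(s-\theta)$ gives the parametrization
\[
x(s)=\frac1z\cdot\frac{\cos s+\cos\theta}{\cos s-\cos2\theta},\qquad
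y(s)=z\cdot\frac{\cos(s-\theta)+\cos2\theta}{\cos(s-\theta)-\cos\theta}.
\]
We have $|x(s)|<1/z$ when $\Re\cos s>(\cos2\theta-\cos\theta)/2$. This bound is negative, so the inequality holds for $|\Re s|\leq\pi/2$. We have $|y(s)|<z$ when $\Re\cos(s-\theta)>(\cos\theta-\cos2\theta)/2$. This bound is less than $1/2$, so the inequality holds for $|\Re s-\theta|<\pi/3$. The two strips overlap, and $x(s)$ has no pole with $|\Re s|\leq\theta$. So~\eqref{eq:AB} extends $\mathcal A(s):=A(x(s))$ to a bounded even analytic function on the strip $|\Re s|\leq\theta$.

For $s=\theta+iu$ with $u$ real, $y(s)$ is real, and hence so is $B(y(s))$. Writing $C=\cosh u$, we find
\[
\frac1{1-y}-\eps=\frac{C-\cos3\theta}{(1-z)(1-2\xi)^2(C+1)},\qquad
\Im x=-\frac{(1-2\xi)(1+\xi)\sin\theta\,\sinh u}{z\,(C-\cos3\theta)(C-\xi)}.
\]
Since $\varphi(u)=\frac{(1+\xi)\sinh u}{(C-\xi)(C+1)}$, equation~\eqref{eq:AB} gives
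\[
\Im\mathcal A(\theta+iu)=-\frac{\sin\theta}{(1-z)^2}\,\varphi(u).
\]
Being even, $\mathcal A$ is a bounded analytic function of $\zeta=\cos ps$ on $\mathbb C\setminus(-\infty,-1]$, and it is real on $(-1,\infty)$. The points $s=\theta+iu$ with $u>0$ are sent to the lower side of the cut, at $\zeta=-\cosh pu$. A bounded harmonic function on a half-plane is determined by its boundary values, so
\[
\mathcal A(s)=\text{constant}-\frac{\sin\theta}{\pi(1-z)^2}\int_0^\infty\varphi(u)\,\frac{p\sinh pu}{\cosh pu+\cos ps}\,du.
\]
Finally $x(0)=1$ and $x(\pi-\theta)=0$. Hence $g(z)=\mathcal A(0)-\mathcal A(\pi-\theta)$, which is the stated formula.
\end{proof}

\begin{remark}
At $\theta=\pi/2$ the formula gives $16/\pi-4$. This is the known value of $\sum_{n\geq0}\mathrm{Cat}_n^2\,16^{-n}$, which also governs the growth rate of irreducible meandric systems~\cite{LZ}. \hfill$\triangle$
\end{remark}

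\subsection{The growth rate and the exponent}

\begin{theorem}[Upward planar maps]\label{thm:upward}
The equation
\begin{equation}\label{eq:theta}
\frac1\pi\int_0^\infty\varphi(u)\psi(u)\,du=\frac{(1-z)^2}{\sin\theta},\qquad\text{where }z=\frac1{4\sin^2(\theta/2)},
\end{equation}
has a unique root $\theta\in(\pi/2,3\pi/5)$. For some $c>0$, the number of upward planar maps with $n$ edges satisfies
\[
u_n\sim c\,\mu^nn^{-\alpha},\qquad\text{where}\quad\mu=\frac1{z(1-z)^3},\quad\alpha=1+\frac\pi\theta.
\]
The exponent $\alpha$ is irrational, and the series $\sum_nu_nt^n$ is not D-finite.
\end{theorem}

Numerically, $\theta\approx1.583$, $\mu\approx15.61$ and $\alpha\approx2.98$. These values are not used in the proof.

\begin{proof}
The first two assertions follow from Theorem~\ref{thm:asympt} and Proposition~\ref{prop:integral}. By~\cite[Theorem 3]{BRS}, an integer sequence that is asymptotic to $c\mu^nn^{-\alpha}$, with $c>0$ and $\alpha$ irrational, has a non-D-finite generating function. So it remains to show that $\theta/\pi$ is irrational.

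Suppose that $\theta=\pi k/m$ with $k,m$ coprime. Then $p=m/k$ lies in $(5/3,2)$, so $k>1$. The function $\varphi\psi$ is even, has period $2\pi ik$, and decays exponentially in both real directions. The poles of $\varphi$ and $\psi$ are simple, and lie at points $u=iv$ with $v$ real and $v\notin2\pi k\Z$. Their residues $r_\varphi(v)$ and $r_\psi(v)$ are
\[
r_\varphi=\begin{cases}1&\text{on }\pm\theta+2\pi\Z,\\-2&\text{on }\pi+2\pi\Z,\end{cases}\qquad
r_\psi=\begin{cases}1&\text{on }\pm\pi+2\theta\Z,\\-2&\text{on }\theta+2\theta\Z,\end{cases}
\]
and we set them to $0$ elsewhere. Let $\varphi^\circ(v)$ and $\psi^\circ(v)$ be the constant terms of the Laurent expansions at $iv$. Integrating $u\varphi(u)\psi(u)$ around the strip $0\leq\Im u\leq2\pi k$ gives
\begin{equation}\label{eq:residues}
\frac1\pi\int_0^\infty\varphi\psi=-\frac S{2k\pi}-\frac i{2k}(\Sigma+\Sigma'),
\end{equation}
where, with sums over $0<v<2\pi k$,
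\[
S=\sum r_\varphi r_\psi,\qquad\Sigma=\sum\frac v\pi\,r_\varphi\psi^\circ,\qquad\Sigma'=\sum\frac v\pi\,r_\psi\varphi^\circ.
\]
The numbers $\Sigma$ and $\Sigma'$ are algebraic, and so is the right-hand side of~\eqref{eq:theta}. Since $\pi$ is transcendental, we must have $S=0$.

A class modulo $2\pi$ and a class modulo $2\theta$ meet once per period $2\pi k$ if their representatives differ by an element of $\frac{2\pi}m\Z$, and they are disjoint otherwise. The pairs of representatives $(\pm\theta,\theta)$ and $(\pi,\pm\pi)$ thus always contribute a total of $-8$ to $S$. The pairs $(\pm\theta,\pm\pi)$ and $(\pi,\theta)$ contribute a total of $8$ if $m-k$ is even, and nothing otherwise. Hence $k$ and $m$ are both odd.

Let $\zeta_j=e^{2\pi i/j}$. As $m$ is odd, the field $\Q(\zeta_m)$ contains $e^{i\pi/m}$, hence it contains $\Sigma'$ and $i(1-z)^2/\sin\theta$. By~\eqref{eq:theta} and~\eqref{eq:residues}, it also contains $\Sigma$. We now compute $\Sigma$, starting from
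\[
\psi(iv)=\frac p{2i}\Big(\cot\frac{p(v-\pi)}2+\cot\frac{p(v+\pi)}2-2\cot\frac{p(v-\theta)}2\Big).
\]
Let $d_n=\cot\frac{\pi(m+k)n}{2k}$ if $k\nmid n$, and $d_n=0$ otherwise. This sequence is odd and $k$-periodic. The poles of $\varphi$ are at $v=n\pi\pm\theta$ with $n$ even, and at $v=n\pi$ with $n$ odd. In both cases $\psi^\circ(v)=\frac p{2i}(d_{n-1}-2d_n+d_{n+1})$, which vanishes for $n=0$ and $n=2k$. Summing by parts, and then grouping the indices $n$ and $n+k$, we obtain
\begin{align*}
\frac ip\,\Sigma&=\sum_{n=1}^{2k-1}(-1)^nn\,(d_{n-1}-2d_n+d_{n+1})
=2kd_1-4\sum_{n=1}^{2k-1}(-1)^nn\,d_n\\
&=2k\Big(d_1+2\sum_{n=1}^{k-1}(-1)^nd_n\Big)
=2k\Big(4\sum_{l=1}^{(k-1)/2}d_{2l}\ -\ d_{k-1}\Big).
\end{align*}
Here $id_{2l}=(1+\zeta_k^{ml})/(1-\zeta_k^{ml})$. So $\Sigma$ is purely imaginary and lies in $\Q(\zeta_k)\cap\Q(\zeta_m)=\Q$, which forces $\Sigma=0$.

On the other hand, $\Sigma$ is a linear combination with negative rational coefficients of the numbers $id_{2l}$, for $1\leq l\leq(k-1)/2$. The automorphism of $\Q(\zeta_k)$ that sends $\zeta_k^m$ to $\zeta_k$ sends $id_{2l}$ to $i\cot(\pi l/k)$, and all these cotangents are positive. Hence $\Sigma\neq0$, a contradiction.
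\end{proof}

\section{Conclusion and open questions}
Upward planar maps and orthogonal shapes are both counted by quadrant walks in which the weight of the null step is fixed by a self-consistency equation. This determines their number exactly and asymptotically. In particular, an optimal code for upward planar maps needs $\log_2\mu\approx3.96$ bits per edge, against the $4$ bits per edge used by the two partitions of Section~\ref{sec:walks}. Several questions remain.
\begin{itemize}
\item Is the exponent $\beta$ of Corollary~\ref{cor:ortho} irrational? We have no analog of Proposition~\ref{prop:integral} for the orthogonal model.
\item Is $\mu$ transcendental, and is the series $\sum_nu_nt^n$ differentially transcendental?
\item How many upward planar maps have no transitive edge? These are the plane diagrams of connected posets. The case of one source and one sink is solved in~\cite{FNS}, but in general transitivity cannot be read off a single face.
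\end{itemize}

\end{document}
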